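\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate,indentfirst,geometry}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Cyclic homology of inverse semigroup algebras via non-principal filters, with applications to the discretisation problem}
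\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The discretisation map compares the algebra of an inverse semigroup with the algebras of its maximal subgroups. In this paper we determine when this map is an isomorphism in Hochschild, cyclic and periodic cyclic homology. More precisely, we compute the cyclic module of an arbitrary inverse semigroup algebra, up to equivalence, in terms of certain loops in the universal groupoid. The discretisation map is always split injective, and its cokernel comes from the loops based at non-principal filters. It is an isomorphism in Hochschild or cyclic homology if, and only if, every element has a power in a subgroup. In characteristic zero, we show that it is an isomorphism in periodic cyclic homology whenever those loops have amenable centralizers. Finally, we construct a finitely generated bisimple inverse monoid with trivial subgroups for which it is not. In particular, discretisation fails in bivariant algebraic $K$-theory.
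\end{abstract}

\vspace{0.5pc}

{\bf Keywords:} Inverse semigroups, Steinberg algebras, Filters, Cyclic homology, Discretisation, Thompson's group $T$.

{\bf MSC2020:} 19D55, 16E40, 20M18, 20M25, 22A22.

\tableofcontents

\section{Introduction}

Inverse semigroup algebras are a common generalization of group algebras and of the Toeplitz-type algebras attached to graphs, monoids and self-similar actions. The algebra $\ell S$ of an inverse semigroup $S$ is the Steinberg algebra of the universal groupoid $\G$ of $S$, whose units are the filters of idempotents, see \cite{Paterson, Steinberg}. The principal filters carry a discrete groupoid $\G_d$, which is equivalent to a disjoint union of maximal subgroups of $S$. There is a canonical homomorphism $\theta$ from $\ell\G_d$ to a matrix algebra over $\ell S$, and one says that \emph{discretisation} holds for a homology theory if $\theta$ induces an isomorphism. When this happens, the non-principal filters can be ignored and the computation reduces to one about groups.

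For the $K$-theory of C*-algebras, discretisation is derived from the Baum--Connes conjecture in \cite{CEL, Li}. The algebraic problem is taken up by Arnone, Corti\~nas and Mukherjee in \cite{ACM}. They show that discretisation can fail in Hochschild homology $\HH$, and they conjecture that it holds for every theory that is excisive, homotopy invariant, matricially stable and infinitely additive. The most general results we know of are those of Corti\~nas and Li in \cite{CL}. They prove discretisation in $\HH$ and in cyclic homology $\HC$ when $\G$ is proper. For self-similar actions on higher rank graphs they prove it in bivariant algebraic $K$-theory $kk$, and hence in homotopy $K$-theory $\KH$ and in periodic cyclic homology $\HP$. This leaves open for which inverse semigroups discretisation holds in $\HH$ and $\HC$, and whether it always holds in $\HP$ or in $kk$. In this paper we answer these questions.

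Our approach starts from the observation that a non-nilpotent element $s$ fixes a smallest filter $\xi_s$, and so determines a loop $[s,\xi_s]$ in $\G$. We show that the cyclic module of $\ell S$ is equivalent to the part of the cyclic nerve of $\G$, with its topology forgotten, that lies over these loops (Theorem~\ref{thm:main}). This extends Burghelea's computation for groups \cite{Burghelea} to all inverse semigroups. We need no countability or Hausdorff assumption, and $\ell$ is any commutative ring. Descriptions of the cyclic homology of \'etale groupoids in terms of loops go back to \cite{BN, Crainic}, and for ample groupoids they are developed in \cite{ACM}. What is special to inverse semigroups is that the topology on the space of loops can be removed altogether.

It follows that $\theta$ is split injective in all three theories, with a cokernel indexed by the loops $[s,\xi_s]$ for which $\xi_s$ is not principal (Theorem~\ref{thm:cokernel}). Consequently, discretisation holds in $\HH$, or in $\HC$, exactly when every element of $S$ has a power in a subgroup (Corollary~\ref{cor:HH}).

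The periodic theory is more delicate, since a loop contributes to it only through the powers of an Euler class. We show that the centralizer of a non-principal loop carries a subadditive function which measures how its elements displace the idempotents that generate the filter. If the centralizer is amenable, this forces the Euler class to vanish rationally, and discretisation follows (Theorem~\ref{thm:amenable}). In general it does not. Using the lift of Thompson's group $T$ to the line, we construct a finitely generated inverse monoid $S$ for which $\ell\G_d$ is Morita equivalent to $\ell$, while $\HP_0(\ell S)$ is infinite dimensional (Theorem~\ref{thm:counterexample}). So $\theta$ is not always a $kk$-equivalence, and infinite additivity cannot be dropped from the conjecture in \cite{ACM}. We do not settle that conjecture itself, and we do not decide discretisation in $\KH$.

The paper is organized as follows. In Section~\ref{sec:prelim} we fix notation for filters and cyclic modules, and we state the known results that we use. In Section~\ref{sec:module} we compute the cyclic module of $\ell S$. Section~\ref{sec:disc} is devoted to the non-principal loops and to discretisation in $\HH$ and $\HC$. Finally, in Section~\ref{sec:HP}, we treat periodic cyclic homology.

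\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell$ is a non-zero commutative unital ring and $S$ is an inverse semigroup with zero. We write $s^*$ for the inverse of $s$, $E$ for the semilattice of idempotents, and $E^\times=E\setminus\{0\}$. The algebra $\ell S$ is the contracted semigroup algebra, with basis $S\setminus\{0\}$. The ordinary algebra of a semigroup is obtained by first adjoining a zero.

\subsection{Filters and the universal groupoid}

A \emph{filter} is a non-empty subset $\xi\subseteq E^\times$ that is closed under products and upward closed. For $X\subseteq E$ we write $\up X$ for its upward closure. The filters $\up e$, with $e\in E^\times$, are called \emph{principal}.

We say that $s\in S$ is \emph{defined at} $\xi$ if $s^*s\in\xi$. In this case
\[ s\cdot\xi=\up\{ses^*\mid e\in\xi\} \]
is a filter, and $s^*\cdot(s\cdot\xi)=\xi$. This operation preserves inclusions of filters. A product $st$ is defined at $\xi$ exactly when $t$ is defined at $\xi$ and $s$ is defined at $t\cdot\xi$, and then $(st)\cdot\xi=s\cdot(t\cdot\xi)$. We say that $s$ \emph{fixes} $\xi$ if it is defined at $\xi$ and $s\cdot\xi=\xi$.

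Two elements $s,t$ defined at $\xi$ have the same \emph{germ}, written $[s,\xi]=[t,\xi]$, if $se=te$ for some $e\in\xi$. The germs form the \emph{universal groupoid} $\G$, in which $[s,\xi]$ goes from $\xi$ to $s\cdot\xi$ and $[s,t\cdot\xi][t,\xi]=[st,\xi]$. From now on we regard $\G$ as a discrete groupoid.

The set of principal filters is invariant, and we let $\G_d$ be the restriction of $\G$ to it. The map $s\mapsto[s,\up s^*s]$ identifies $S\setminus\{0\}$ with $\G_d$. So the groupoid algebra $\ell\G_d$ has basis $S\setminus\{0\}$, and the product of $s$ and $t$ in it is $st$ if $s^*s=tt^*$, and $0$ otherwise.

\begin{definition}[\cite{ACM, CL}]
Let $M_{E^\times}(\ell S)$ be the algebra of finitely supported matrices over $\ell S$ indexed by $E^\times$, with matrix units $\varepsilon_{e,f}$. The \emph{discretisation map} is the homomorphism
\[ \theta:\ell\G_d\to M_{E^\times}(\ell S),\qquad \theta(s)=\varepsilon_{ss^*,s^*s}\otimes s. \]
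We say that \emph{discretisation holds} for $S$ in a theory $H$ if $H(\theta)$ is an isomorphism.
\end{definition}

\subsection{Cyclic modules}

Our reference for cyclic homology is \cite{Loday}. For an $\ell$-algebra $A$ with local units, $C(A)$ denotes the family $C_n(A)=A^{\otimes(n+1)}$ with its face maps and cyclic operators. Degeneracies will not be needed. We use the term \emph{cyclic module} for any such family whose $b'$-complex is acyclic. Its $\HH$, $\HC$ and $\HP$ are defined by the cyclic bicomplex. We write $\sigma:\HC_{n+2}\to\HC_n$ for the periodicity operator. There is an exact sequence
\begin{equation}\label{eq:milnor}
0\to \varprojlim\nolimits^1_r \HC_{n+2r+1}\to \HP_n\to \varprojlim\nolimits_r \HC_{n+2r}\to 0,
\end{equation}
where the limits are taken along $\sigma$, see \cite[Section~5.1]{Loday}.

A map of cyclic modules is an \emph{equivalence} if it induces an isomorphism in $\HH$. It then induces isomorphisms in $\HC$ and $\HP$. For example, the generalized trace $\tr:C(M_X(A))\to C(A)$ is an equivalence for every non-empty set $X$.

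Let $\mathcal E\subseteq A$ be a multiplicatively closed set of commuting idempotents, and suppose that $A$ is spanned by elements of the form $eaf$ with $e,f\in\mathcal E$. Define $C_n(A;\mathcal E)$ as the quotient of $C_n(A)$ by the relations
\begin{equation}\label{eq:move}
\cdots\otimes a_{i-1}e\otimes a_i\otimes\cdots=\cdots\otimes a_{i-1}\otimes ea_i\otimes\cdots,
\end{equation}
where $e\in\mathcal E$ and the indices are read modulo $n+1$. For $n=0$ this means $a_0e=ea_0$. The following standard reduction is also used in \cite{ACM}.

\begin{lemma}\label{lem:relative}
The quotient map $C(A)\to C(A;\mathcal E)$ is an equivalence.
\end{lemma}

\begin{proof}
A finite subset $F\subseteq\mathcal E$ generates a subalgebra $D_F$ that is spanned by finitely many orthogonal idempotents. Hence $D_F$ is separable over $\ell$. Let $u_F$ be its unit and put $A_F=u_FAu_F$. By \cite[Theorem~1.2.13]{Loday}, the Hochschild complex of a unital algebra maps quasi-isomorphically onto its Hochschild complex relative to a separable unital subalgebra. This applies to $D_F\subseteq A_F$, and both $b'$-complexes are acyclic because $A_F$ is unital. The algebra $A$ is the directed union of the $A_F$, and the map in the statement is the direct limit of these maps.
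\end{proof}

\subsection{Loops in a discrete groupoid}

Let $\mathcal H$ be a discrete groupoid. A \emph{loop} is an arrow whose source and range coincide. For a conjugation invariant set $\mathcal P$ of loops, let $N_n(\mathcal P)$ be the free $\ell$-module on the composable tuples $(g_0,\ldots,g_n)$ with $g_0\cdots g_n\in\mathcal P$. Composition of cyclically adjacent arrows and rotation make $N(\mathcal P)$ a cyclic module. It is the direct sum of the modules $N([\gamma])$, where $[\gamma]$ runs over the conjugacy classes in $\mathcal P$.

For a loop $\gamma$, let $Z_\gamma$ be its centralizer in its isotropy group, and let $W_\gamma=Z_\gamma/\langle\gamma\rangle$. If $\gamma$ has infinite order, let $\chi_\gamma\in H^2(W_\gamma;\Z)$ be the Euler class of the central extension $Z_\gamma\to W_\gamma$.

\begin{theorem}[\cite{Burghelea}, see also {\cite[Section~7.4]{Loday}}]\label{thm:burghelea}
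We have $\HH_*(N([\gamma]))\cong H_*(Z_\gamma;\ell)$. If $\gamma$ has infinite order, then $\HC_*(N([\gamma]))\cong H_*(W_\gamma;\ell)$, and $\sigma$ is, up to sign, the cap product with $\chi_\gamma$.
\end{theorem}

The theorem is stated for groups in these references. The groupoid case follows by Morita invariance, since the algebra of a connected groupoid is a matrix algebra over the algebra of an isotropy group.

\section{The cyclic module of an inverse semigroup algebra}\label{sec:module}

In this section we attach a loop in $\G$ to each non-nilpotent element of $S$, and we show that these loops determine $C(\ell S)$ up to equivalence.

\subsection{The smallest filter fixed by an element}

Fix $s\in S$. For $n,a,b\geq 1$ put
\[ d_n=(s^n)^*s^n,\qquad r_n=s^n(s^n)^*,\qquad f_{a,b}=d_ar_b. \]
The sequences $(d_n)$ and $(r_n)$ are decreasing. We have $sd_{a+1}s^*=r_1d_a$ and $sr_bs^*=r_{b+1}$. Since $e\mapsto ses^*$ is multiplicative on $E$, and $f_{a+1,b}\leq s^*s$, it follows that
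\begin{equation}\label{eq:shift}
sf_{a+1,b}s^*=f_{a,b+1}\qquad\text{and}\qquad s^*f_{a,b+1}s=f_{a+1,b}.
\end{equation}
Moreover, $s^{2n}=s^nf_{n,n}s^n$ and $f_{n,n}=(s^n)^*s^{2n}(s^n)^*$. So all the $f_{a,b}$ are non-zero if, and only if, $s$ is not nilpotent. In this case we define the filter
\[ \xi_s=\up\{f_{a,b}\mid a,b\geq 1\}. \]

\begin{lemma}\label{lem:smallest}
Let $s\in S$.
\begin{enumerate}[(i)]
\item The element $s$ fixes some filter if, and only if, it is not nilpotent. In this case $\xi_s$ is the smallest filter fixed by $s$.
\item If $s$ is not nilpotent and $e\in\xi_s$, then $se$ is not nilpotent and $\xi_{se}=\xi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A filter fixed by $s$ is fixed by every $s^n$ and $(s^n)^*$, so it contains every $f_{a,b}$. Conversely, if $s$ is not nilpotent, then it fixes $\xi_s$ by \eqref{eq:shift}.

(ii) The element $se$ fixes $\xi_s$, so it is not nilpotent and $\xi_{se}\subseteq\xi_s$. Since $se\leq s$, each generator of $\xi_s$ lies above the corresponding generator of $\xi_{se}$. This gives the other inclusion.
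\end{proof}

\begin{definition}
A loop in $\G$ is \emph{minimal} if it has the form $[s,\xi_s]$ for some non-nilpotent $s\in S$. We denote the set of minimal loops by $\mathcal P$.
\end{definition}

\subsection{Tuples of germs}

Let $u=(s_0,\ldots,s_n)$ be a tuple in $S$, with indices read modulo $n+1$. A family of filters $(\eta_0,\ldots,\eta_n)$ is \emph{compatible with} $u$ if $s_i$ is defined at $\eta_{i+1}$ and $s_i\cdot\eta_{i+1}=\eta_i$ for every $i$. The assignment $(\eta_i)\mapsto\eta_0$ is an order isomorphism from the compatible families onto the filters fixed by $s=s_0\cdots s_n$.

By Lemma~\ref{lem:smallest}, a compatible family exists exactly when $s$ is not nilpotent. In this case there is a smallest one, $(\xi_0,\ldots,\xi_n)$, and $\xi_0=\xi_s$. We then put
\[ \Psi(u)=([s_0,\xi_1],[s_1,\xi_2],\ldots,[s_n,\xi_0]). \]
If $s$ is nilpotent we put $\Psi(u)=0$.

\begin{lemma}\label{lem:onto}
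The non-zero values of $\Psi$ are exactly the composable tuples in $\G$ whose product lies in $\mathcal P$. The set $\mathcal P$ is conjugation invariant, and $\Psi$ extends to a map of cyclic modules $C(\ell S)\to N(\mathcal P)$.
\end{lemma}

\begin{proof}
If $\Psi(u)\neq0$, then the product of its entries is $[s,\xi_s]$. Conversely, let $g_i=[t_i,\eta_{i+1}]$ be composable germs with $g_0\cdots g_n=[s,\xi_s]$. Then $\eta_0=\xi_s$, and there is $e\in\xi_s$ with $t_0\cdots t_ne=se$. The family $(\eta_i)$ is compatible with $v=(t_0,\ldots,t_{n-1},t_ne)$. By Lemma~\ref{lem:smallest}(ii) it is the smallest such family. Hence $\Psi(v)=(g_0,\ldots,g_n)$.

The definition of a compatible family is invariant under rotation, so $\Psi$ commutes with rotation. For $n=1$ this shows that $g_0g_1\in\mathcal P$ implies $g_1g_0\in\mathcal P$. So $\mathcal P$ is conjugation invariant.

Finally, replace two adjacent entries $s_i,s_{i+1}$ by their product. Omitting $\eta_{i+1}$ is an order isomorphism between the compatible families of the old and the new tuple. So $\Psi$ commutes with the face maps. A tuple with a zero entry is sent to $0$, and thus $\Psi$ is well defined on $C(\ell S)$.
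\end{proof}

\begin{lemma}\label{lem:iso}
The map $\Psi$ induces an isomorphism $C(\ell S;E)\to N(\mathcal P)$.
\end{lemma}

\begin{proof}
We first check that $\Psi$ respects \eqref{eq:move}. Start from $u=(s_0,\ldots,s_n)$ and $e\in E$, and replace either $s_{i-1}$ by $s_{i-1}e$ or $s_i$ by $es_i$. In both cases the compatible families of the new tuple are the compatible families $(\eta_j)$ of $u$ with $e\in\eta_i$. At such a family the germs of the entries are those of $u$. So the two new tuples have the same image.

Write $[u]$ for the class of $u$ in $C_n(\ell S;E)$. For $e\in E$, let $T_{i,e}$ be left multiplication by $e$ in the $i$-th tensor factor. Since idempotents commute, $T_{i,e}$ descends to $C_n(\ell S;E)$. There it agrees with right multiplication by $e$ in the factor $i-1$. These operators commute with each other, and $T_{i,e}T_{i,f}=T_{i,ef}$. Define
\[ F_i=\{e\in E\mid T_{i,e}[u]=[u]\}. \]
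We claim that $(F_0,\ldots,F_n)$ is a compatible family for $u$ whenever $[u]\neq0$.

The set $F_i$ is closed under products, contains $s_is_i^*$, and does not contain $0$. If $e\in F_i$ and $e\leq f$, then $T_{i,f}[u]=T_{i,f}T_{i,e}[u]=T_{i,e}[u]=[u]$. So $F_i$ is a filter. Clearly $s_i^*s_i\in F_{i+1}$. From $s_ie=(s_ies_i^*)s_i$ and $fs_i=s_i(s_i^*fs_i)$ we obtain
\[ s_iF_{i+1}s_i^*\subseteq F_i\qquad\text{and}\qquad s_i^*F_is_i\subseteq F_{i+1}. \]
Since $s_i(s_i^*fs_i)s_i^*\leq f$, these inclusions give $s_i\cdot F_{i+1}=F_i$. This proves the claim.

The claim has two consequences. If $s_0\cdots s_n$ is nilpotent, then $[u]=0$. Otherwise $\xi_i\subseteq F_i$ for every $i$, where $(\xi_i)$ is the smallest compatible family. (If $[u]=0$ this inclusion is trivial.)

Now suppose that $\Psi(u)=\Psi(v)\neq0$, where $v=(t_0,\ldots,t_n)$. Then $u$ and $v$ have the same smallest family $(\xi_i)$, and there are $e_i\in\xi_{i+1}$ with $s_ie_i=t_ie_i$. Therefore
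\[ [u]=[(s_0e_0,\ldots,s_ne_n)]=[(t_0e_0,\ldots,t_ne_n)]=[v]. \]
By Lemma~\ref{lem:onto}, we may thus define a linear map on $N_n(\mathcal P)$ by sending the basis element $\Psi(u)$ to $[u]$. This map is inverse to $\Psi$.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm:main}
Let $S$ be an inverse semigroup with zero and let $\ell$ be a commutative unital ring. Then $\Psi:C(\ell S)\to N(\mathcal P)$ is an equivalence. In particular,
\[ \HH_*(\ell S)\cong\bigoplus_{[\gamma]\subseteq\mathcal P}H_*(Z_\gamma;\ell). \]
\end{theorem}

\begin{proof}
Since $s=(ss^*)s(s^*s)$, Lemma~\ref{lem:relative} applies to $A=\ell S$ and $\mathcal E=E$. The result then follows from Lemma~\ref{lem:iso} and Theorem~\ref{thm:burghelea}.
\end{proof}

\section{Discretisation in Hochschild and cyclic homology}\label{sec:disc}

In this section we locate the image of $\theta$ inside $N(\mathcal P)$. Let $\mathcal P_d$ be the set of minimal loops based at principal filters, and let $\mathcal P_\infty=\mathcal P\setminus\mathcal P_d$. Both sets are conjugation invariant. If $s^*s=ss^*=e\neq0$, then $\xi_s=\up e$. So $\mathcal P_d$ is the set of all loops of $\G_d$.

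\subsection{Minimal loops at non-principal filters}

We keep the notation $d_n$, $r_n$ and $f_{a,b}$ for a fixed non-nilpotent element $s$.

\begin{lemma}\label{lem:principal}
If $f_{a,b}\leq d_{a+1}$ for some $a,b\geq1$, then $(d_n)$ is eventually constant. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item the filter $\xi_s$ is principal;
\item both $(d_n)$ and $(r_n)$ are eventually constant;
\item some power of $s$ lies in a subgroup of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_{a,b}\leq d_{a+1}$, then $d_ar_b=d_{a+1}r_b$. Applying $x\mapsto(s^b)^*xs^b$ gives $d_{a+b}=d_{a+b+1}$. Since $d_{n+1}=s^*d_ns$, the sequence is constant from $a+b$ on.

If (i) holds, then $(f_{n,n})$ is eventually constant, so $f_{n,n}\leq d_{n+1}$ for large $n$. The first assertion, applied to $s$ and to $s^*$, gives (ii).

If (ii) holds, then for large $n$ we have $r_n=s^nd_n(s^n)^*=s^nd_{2n}(s^n)^*=r_nd_n$. By symmetry $d_n=r_nd_n$. Hence $d_n=r_n$, which means that $s^n$ lies in a subgroup.

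Finally, if $s^n$ lies in a subgroup with identity $e$, then $d_{kn}=r_{kn}=e$ for all $k\geq1$. So $\xi_s=\up e$.
\end{proof}

The function in the next proposition is an analogue of the Lyapunov exponents of a cellular automaton \cite{Shereshevsky}.

\begin{proposition}\label{prop:tau}
Let $\gamma\in\mathcal P_\infty$. After replacing $\gamma$ by $\gamma^{-1}$ if necessary, there is a function $\tau:Z_\gamma\to\Z$ such that
\[ \tau(1)=0,\qquad \tau(gh)\leq\tau(g)+\tau(h),\qquad \tau(\gamma h)=\tau(h)+1 \]
for all $g,h\in Z_\gamma$. In particular, $\gamma$ has infinite order.
\end{proposition}

\begin{proof}
Write $\gamma=[s,\xi]$ with $\xi=\xi_s$. By Lemma~\ref{lem:principal}, one of the sequences $(d_n)$, $(r_n)$ is not eventually constant. Replacing $s$ by $s^*$ if necessary, we may assume that it is $(d_n)$.

Call $m\in\Z$ \emph{admissible} for $h=[t,\xi]\in Z_\gamma$ if there is $K\in\Z$ such that
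\[ f_{a+m,b+K}\leq t^*f_{a,b}t\quad\text{for all sufficiently large $a$ and $b$}. \]
This does not depend on the choice of $t$. Indeed, if $te=t'e$ with $e\in\xi$, then $et^*f_{a,b}t=et'^*f_{a,b}t'$, and $f_{a+m,b+K}\leq e$ for large $a$ and $b$.

We show that every $h\in Z_\gamma$ has an admissible integer. Since $h\gamma=\gamma h$, there is $e\in\xi$ such that $ste=tse$. We may take $e$ below $(st)^*(st)$ and $(ts)^*(ts)$. Then both $st$ and $ts$ are defined at every filter containing $e$, and they send it to the same filter. Choose $K\geq1$ with $f_{K,K}\leq e$.

Given $a,b\geq1$, let $x=f_{a+K,b+K}$. For $-b\leq j\leq a$ put $\eta_j=\up f_{a+K-j,b+K+j}$, so that $\eta_0=\up x$. Each $\eta_j$ contains $e$, and $s\cdot\eta_j=\eta_{j+1}$ for $j<a$ by \eqref{eq:shift}. Therefore
\[ s\cdot(t\cdot\eta_j)=t\cdot\eta_{j+1}\qquad(-b\leq j<a). \]
It follows that $s^a$ and $(s^b)^*$ are defined at $t\cdot\eta_0$, that is, $txt^*\leq f_{a,b}$. As $x\leq t^*t$, we get $x\leq t^*f_{a,b}t$. So $K$ is admissible for $h$.

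Let $\tau(h)\in\Z\cup\{-\infty\}$ be the infimum of the admissible integers. Composing the defining inequalities shows that if $m$ is admissible for $g$ and $m'$ for $h$, then $m+m'$ is admissible for $gh$. So $\tau$ is subadditive.

The integer $0$ is admissible for the unit. No $m<0$ is, for otherwise $f_{a+m,b+K}\leq d_a\leq d_{a+m+1}$ for large $a$ and $b$, contrary to Lemma~\ref{lem:principal}. Hence $\tau(1)=0$. Then $0\leq\tau(h)+\tau(h^{-1})$ shows that $\tau$ is finite.

Finally, \eqref{eq:shift} gives $\tau(\gamma)\leq1$ and $\tau(\gamma^{-1})\leq-1$. By subadditivity, $\tau(\gamma h)=\tau(h)+1$.
\end{proof}

\subsection{The cokernel of the discretisation map}

\begin{theorem}\label{thm:cokernel}
For $H\in\{\HH,\HC,\HP\}$, the map $H_*(\ell\G_d)\to H_*(\ell S)$ induced by $\tr\circ\theta$ is split injective, with cokernel $H_*(N(\mathcal P_\infty))$. Furthermore,
\[ \HH_*(N(\mathcal P_\infty))\cong\bigoplus_{[\gamma]\subseteq\mathcal P_\infty}H_*(Z_\gamma;\ell),\qquad
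\HC_*(N(\mathcal P_\infty))\cong\bigoplus_{[\gamma]\subseteq\mathcal P_\infty}H_*(W_\gamma;\ell), \]
and $\sigma$ acts on the summand of $\gamma$ as the cap product with $\pm\chi_\gamma$. Discretisation holds in $\HP$ if, and only if, $\varprojlim$ and $\varprojlim^1$ both vanish on the even and on the odd tower $(\HC_*(N(\mathcal P_\infty)),\sigma)$.
\end{theorem}

\begin{proof}
Let $s_0,\ldots,s_n$ be non-zero elements of $S$. If they are cyclically composable in $\G_d$, then $\tr\circ\theta$ sends $s_0\otimes\cdots\otimes s_n$ to the same tensor in $C_n(\ell S)$. Otherwise it sends it to $0$. In the first case the smallest compatible family is $(\up s_is_i^*)_i$, and so $\Psi$ returns the original tuple of arrows of $\G_d$. Hence $\Psi\circ\tr\circ\theta$ is the composite
\[ C(\ell\G_d)\to N(\mathcal P_d)\subseteq N(\mathcal P_d)\oplus N(\mathcal P_\infty)=N(\mathcal P), \]
where the first map kills the tuples that are not cyclically composable. That map is an equivalence, by Lemma~\ref{lem:relative} with $\mathcal E$ consisting of $0$ and the units of $\G_d$.

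The first assertion now follows from Theorem~\ref{thm:main}. The formulas follow from Theorem~\ref{thm:burghelea} and Proposition~\ref{prop:tau}, and the last assertion follows from \eqref{eq:milnor}.
\end{proof}

\begin{corollary}\label{cor:HH}
For any inverse semigroup $S$ and any $\ell$, the following are equivalent:
\begin{enumerate}[(i)]
\item discretisation holds in $\HH$;
\item discretisation holds in $\HC$;
\item $\HH_0(\theta)$ is surjective;
\item every element of $S$ has a power that lies in a subgroup.
\end{enumerate}
When they hold, discretisation also holds in $\HP$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cokernel}, the cokernel in $\HH_0=\HC_0$ is free on the conjugacy classes in $\mathcal P_\infty$. So each of (i), (ii) and (iii) is equivalent to $\mathcal P_\infty=\emptyset$, and this also gives discretisation in $\HP$. A nilpotent element has a power in the subgroup $\{0\}$. Hence, by Lemma~\ref{lem:principal}, $\mathcal P_\infty=\emptyset$ is equivalent to (iv).
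\end{proof}

\begin{remark}
Condition (iv) places no restriction on the maximal subgroups. For example, it holds for all Clifford semigroups and for all periodic inverse semigroups. In \cite{CL}, discretisation in $\HH$ and $\HC$ is obtained when $\G$ is proper, which forces the subgroups of $S$ to be finite.
\end{remark}

\section{Discretisation in periodic cyclic homology}\label{sec:HP}

In this section we apply Theorem~\ref{thm:cokernel} in characteristic zero. As in the work on Burghelea's conjecture for group algebras (see \cite{Eckmann, EM}), what matters is whether the classes $\chi_\gamma$ are rationally nilpotent.

\subsection{Amenable centralizers}

\begin{theorem}\label{thm:amenable}
Suppose that $\Q\subseteq\ell$ and that $Z_\gamma$ is amenable for every $\gamma\in\mathcal P_\infty$. Then discretisation holds for $S$ in $\HP$. This is the case if all isotropy groups of $\G$ at non-principal filters are amenable.
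\end{theorem}

\begin{proof}
Let $\gamma\in\mathcal P_\infty$, let $\tau$ be as in Proposition~\ref{prop:tau}, and let $\mu$ be a left invariant mean on $Z_\gamma$. For $h\in Z_\gamma$, the function $x\mapsto\tau(hx)-\tau(x)$ takes values between $-\tau(h^{-1})$ and $\tau(h)$. So we may define
\[ \varphi(h)=\mu\big(x\mapsto\tau(hx)-\tau(x)\big). \]
We have
\[ \tau(ghx)-\tau(x)=\big(\tau(ghx)-\tau(hx)\big)+\big(\tau(hx)-\tau(x)\big). \]
By invariance of $\mu$, the map $\varphi:Z_\gamma\to\R$ is a homomorphism. Also $\varphi(\gamma)=\pm1$.

Composing with a suitable $\Q$-linear map $\R\to\Q$, we obtain a homomorphism $Z_\gamma\to\Q$ that sends $\gamma$ to $1$. This means that $\chi_\gamma$ vanishes in $H^2(W_\gamma;\Q)$. Hence $\sigma=0$ on all of $\HC_*(N(\mathcal P_\infty))$, and the result follows from Theorem~\ref{thm:cokernel}.
\end{proof}

A \emph{partial homomorphism} to a group $\Gamma$ is a map $c:S\setminus\{0\}\to\Gamma$ such that $c(st)=c(s)c(t)$ whenever $st\neq0$. It is \emph{idempotent pure} if $c^{-1}(1)=E^\times$.

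\begin{corollary}
Suppose that $\Q\subseteq\ell$ and that $S$ has an idempotent pure partial homomorphism to an amenable group or to a hyperbolic group. Then discretisation holds for $S$ in $\HP$. In particular, it holds for free inverse monoids.
\end{corollary}

\begin{proof}
The map $[s,\xi]\mapsto c(s)$ is a homomorphism $\G\to\Gamma$ that is injective on each isotropy group. By Proposition~\ref{prop:tau}, for $\gamma\in\mathcal P_\infty$ it embeds $Z_\gamma$ in the centralizer of an element of infinite order. In a hyperbolic group such a centralizer is virtually cyclic. So in both cases $Z_\gamma$ is amenable. A free inverse monoid maps idempotent purely onto a free group, and centralizers of non-trivial elements of a free group are cyclic.
\end{proof}

\subsection{A finitely generated counterexample}

Let $T$ be Thompson's group of piecewise linear dyadic homeomorphisms of $\R/\Z$. Let $G$ be the group of all lifts of its elements to $\R$. The translation $z(x)=x+1$ is central in $G$, and $G/\langle z\rangle=T$. Since $T$ is finitely generated, so is $G$. Let $\chi$ be the Euler class of this extension. We use the following theorem of Ghys and Sergiescu.

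\begin{theorem}[\cite{GS}]\label{thm:GS}
We have $H^*(T;\Q)=\Q[\alpha,\chi]/(\alpha\chi)$, where $\alpha$ and $\chi$ have degree $2$.
\end{theorem}

Enumerate $\Q$ as $q_0=0,q_1,q_2,\ldots$. For distinct $g,h\in G$, declare that $g<h$ if $g(q_i)<h(q_i)$ for the first $i$ at which these values differ. This is a left invariant total order. For every $g\in G$ we have $z^n>g$ as soon as $n>g(0)$.

Let $P=\{g\in G\mid g\geq1\}$. For $x,y\in P$, let $(y,x)$ be the bijection
\[ \{u\in G\mid u\geq x\}\to\{u\in G\mid u\geq y\},\qquad u\mapsto yx^{-1}u. \]
The intersection of two of these sets is one of them, and left translations permute the sets of the form $\{u\mid u\geq x\}$. So the maps $(y,x)$ form an inverse monoid $S$ of partial bijections of $P$. It is the inverse hull of the monoid $P$. We adjoin a zero in order to apply the previous sections.

The non-zero idempotents are the elements $(x,x)$, and $(x,x)\leq(y,y)$ if, and only if, $x\geq y$. There is exactly one element with a given domain and a given range. Thus $S$ is bisimple, its subgroups are trivial, and $\G_d$ is the pair groupoid $P\times P$.

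\begin{lemma}\label{lem:fg}
The inverse monoid $S$ is finitely generated.
\end{lemma}

\begin{proof}
For $g\in G$, let $v_g\in S$ be left translation by $g$, restricted to $P\cap g^{-1}P$. For $p\in P$ we have $v_p=(p,1)$, and so $(y,x)=v_yv_x^*$.

Let $\Sigma$ be a finite symmetric generating set of $G$ that contains $z$. Write $p\in P$ as $g_1\cdots g_m$ with $g_j\in\Sigma$. Choose $n\geq0$ such that $g_j\cdots g_mz^n\geq1$ for every $j$. By left invariance, $g_j\cdots g_mz^nu\in P$ for all $u\in P$ and all $j$. Hence $v_{g_1}\cdots v_{g_m}v_z^n$ is defined on all of $P$. Since $z$ is central, it equals $v_z^nv_p$. Therefore
\[ v_p=(v_z^*)^nv_{g_1}\cdots v_{g_m}v_z^n, \]
and the elements $v_g$ with $g\in\Sigma$ generate $S$.
\end{proof}

\begin{theorem}\label{thm:counterexample}
Let $S$ be the finitely generated bisimple inverse monoid with trivial subgroups constructed above, and let $\ell$ be a field of characteristic zero. Then $\HP_0(\ell\G_d)\cong\ell$, while $\HP_0(\ell S)$ is infinite dimensional. In particular, discretisation fails for $S$ in $\HP$.
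\end{theorem}

\begin{proof}
Since $\ell\G_d=M_P(\ell)$, we have $\HP_0(\ell\G_d)\cong\ell$.

The set $\omega=E^\times$ is a filter, and it is not principal because $P$ has no largest element. Every non-zero element of $S$ fixes $\omega$. Two elements $(y,x)$ and $(y',x')$ have the same germ at $\omega$ exactly when $yx^{-1}=y'x'^{-1}$. Every $g\in G$ arises in this way, from $v_g$. So the isotropy group of $\G$ at $\omega$ is $G$.

Fix $m\geq1$ and let $s=v_z^m$. Then $f_{a,b}=(z^{mb},z^{mb})$. The powers of $z$ are cofinal in $G$, so $\xi_s=\omega$. Hence $z^m\in\mathcal P_\infty$. The loops $z^m$ are central in $G$, so they are pairwise non-conjugate, and
\[ W_{z^m}=G/\langle z^m\rangle. \]
The projection $\pi:W_{z^m}\to T$ has finite kernel, so it induces an isomorphism in rational cohomology. Moreover $\pi^*\chi=m\chi_{z^m}$.

By Theorem~\ref{thm:GS}, the spaces $H^{2r}(W_{z^m};\ell)$ are finite dimensional and no power of $\chi_{z^m}$ vanishes. So their direct limit under multiplication by $\chi_{z^m}$ is non-zero. The dual of this direct limit is
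\[ \varprojlim\nolimits_rH_{2r}(W_{z^m};\ell)=\varprojlim\nolimits_r\HC_{2r}(N([z^m])), \]
which is therefore non-zero. By \eqref{eq:milnor}, $\HP_0(N([z^m]))\neq0$.

For every $M$, the sum $\bigoplus_{m=1}^MN([z^m])$ is a direct summand of $N(\mathcal P)$. Theorem~\ref{thm:main} now gives $\dim_\ell\HP_0(\ell S)\geq M$.
\end{proof}

\begin{remark}
Thompson's groups were used in \cite{EM} to give finitely presented counterexamples to Burghelea's conjecture for group algebras. A group $\Gamma$ that violates that conjecture is not a counterexample to discretisation, since for $S=\Gamma$ the map $\theta$ is an isomorphism. Here the periodic classes had to be placed at a non-principal filter, and Theorem~\ref{thm:amenable} shows that this cannot be done with an amenable group.
\end{remark}

We close with the consequence for bivariant algebraic $K$-theory. The canonical functor $j$ from $\ell$-algebras to $kk$ is universal among the excisive, polynomially homotopy invariant and $M_\infty$-stable homology theories \cite{CT}. Over a field of characteristic zero, $\HP$ is such a theory, excision being the theorem of Cuntz and Quillen \cite{CQ}.

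\begin{corollary}
Let $\ell$ and $S$ be as in Theorem~\ref{thm:counterexample}. Then $j(\theta)$ is not an isomorphism, and $\ell S$ is not $kk$-equivalent to $\ell$. In particular, excision, homotopy invariance and matricial stability do not imply discretisation, even for finitely generated bisimple inverse monoids.
\end{corollary}

\begin{proof}
The algebra $\ell\G_d=M_P(\ell)$ is $kk$-equivalent to $\ell$, and $M_{E^\times}(\ell S)$ is $kk$-equivalent to $\ell S$. Since $\HP$ factors through $j$, the result follows from Theorem~\ref{thm:counterexample}.
\end{proof}

\end{document}
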